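# Distortion in smooth mapping class groups: all tame Cantor sets, and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hurtado and Militon proved that the smooth mapping class group of a surface relative to the standard Cantor set has no distorted elements, and conjectured the same for every Cantor set. We prove their conjecture for every Cantor set contained in a $C^2$ arc, in the stronger form that all finitely generated abelian subgroups are undistorted. We then disprove it in general, using a Cantor set that lies in a smooth arc near each of its points but one.

## 1. Introduction

Let $S$ be a closed connected oriented surface and $K\subset S$ a Cantor set. Let $\mathrm{Diff}^r(S,K)$ be the group of orientation-preserving $C^r$ diffeomorphisms $g$ of $S$ with $g(K)=K$. Its quotient by the identity component is denoted $\mathcal M^r(S,K)$. A class is *pure* if it fixes $K$ pointwise.

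We call $K$ *tame* if it lies in the interior of a $C^2$ embedded arc (compare [FN]). This is a local condition, since finitely many disjoint arcs can be joined into one.

For a Cantor set $K\subset\mathbb R$, let $\mathcal D(K)$ be the group of homeomorphisms of $K$ that locally agree with $C^{1+\mathrm{Lip}}$ diffeomorphisms between open intervals. These local maps may reverse orientation.

Write $|\cdot|_\Gamma$ for a word length on a finitely generated group $\Gamma$. A finitely generated subgroup $A$ of a group $G$ is *undistorted* if, for every finitely generated $\Gamma$ with $A\le\Gamma\le G$, there is $C$ such that $|a|_A\le C|a|_\Gamma$ for all $a\in A$. An element $f$ of infinite order is *distorted* if $|f^n|_\Gamma=o(n)$ in some finitely generated subgroup $\Gamma\ni f$. Equivalently, $\langle f\rangle$ is not undistorted.

### Previous results

Farb, Lubotzky and Minsky [FLM] proved that mapping class groups of finite type have no distorted elements. Hurtado and Militon [HM] proved that pure elements of $\mathcal M^\infty(S,K)$ are undistorted for every $K$, and that all elements are undistorted when $K$ is a standard central Cantor set $C_\lambda$. The second result rests on Funar and Neretin's description of the diffeomorphisms of $C_\lambda$ [FN], and on the absence of distortion in Thompson's group $V$ [B+]. Hurtado and Militon conjectured that it extends to every Cantor set, and noted that they knew no distorted element even for Cantor sets in the circle.

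The closest later results are the following.

- Malicet and Militon proved that finitely generated subgroups of $\mathcal D(K)$ without free subsemigroups on two generators are virtually abelian [MM1]. They also extended the Tits alternative of [HM] to all Cantor sets in a line [MM2].
- Genevois, Lonjou and Urech [GLU] proved that finitely generated abelian subgroups are undistorted in their Chambord groups, which include many asymptotically rigid mapping class groups.
- Guelman and Militon [GM] characterized distortion in the larger group of all locally monotone homeomorphisms of $K$. An element is distorted there exactly when its iterates have a bounded number of discontinuities. This gives no obstruction to distortion for elements of $\mathcal D(K)$ that preserve the order of $K$.

### New results

**Theorem A.** *Let $K\subset S$ be any tame Cantor set and let $2\le r\le\infty$. Every finitely generated abelian subgroup of $\mathcal M^r(S,K)$ is undistorted. In particular, $\mathcal M^r(S,K)$ has no distorted elements.*

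No assumption is made on the geometry, dimension or measure of $K$. The main step is one-dimensional, and also settles the case of the circle.

**Theorem B.** *For every Cantor set $K\subset\mathbb R$, every finitely generated abelian subgroup of $\mathcal D(K)$ is undistorted. The same holds in $\mathcal M^r(S^1,K)$ for every Cantor set $K\subset S^1$ and $2\le r\le\infty$.*

The first assertion fails in class $C^1$, because the nilpotent actions of Farb and Franks [FF] preserve Cantor sets, as observed in [MM1].

Our last result disproves the general conjecture. It shows that Theorem A can fail if tameness fails at a single point.

**Theorem C.** *Every $S$ contains a Cantor set $K$ of Hausdorff dimension zero, lying in a smooth arc near each of its points but one, with the following property. For $1\le r\le\infty$, the group $\mathcal M^r(S,K)$ contains the integer Heisenberg group. Moreover, if $c$ generates the centre of this subgroup, then for every $\varepsilon>0$ there is a finitely generated $\Gamma\le\mathcal M^r(S,K)$ containing $c$ with $|c^n|_\Gamma=O(n^\varepsilon)$.*

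### Method

The difficulty in Theorem B comes from parabolic fixed points that attract other points of $K$. These do not occur for $C_\lambda$. Near such a point the gaps of $K$ form an almost periodic pattern. We use this pattern to bound sums of derivatives along all simple paths in a Schreier graph (Lemma 3.4). We then show that the stabilizer shifts the pattern by an integer that is at most linear in the word length.

Section 2 adapts classical arguments of Denjoy, Schwartz and Sacksteder, and Section 4 adapts Kopell's lemma; see [Na]. Sums of derivatives along geodesics are a central tool in [DKN], and the use of chains of small gaps was suggested by Duminy's theorem on ends of semiproper leaves. Section 5 uses a cocycle in the style of Gambaudo and Ghys [GG]. Section 6 uses a variant of the Muller–Tsuboi flattening trick.

## 2. One-dimensional preliminaries

Fix a Cantor set $K\subset\mathbb R$. In Sections 2–4, an *interval* is a set $[a,b]$ with $a<b$ in $K$. It is a *gap* if it meets $K$ only in its endpoints. Distinct gaps are disjoint.

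For $g\in\mathcal D(K)$ put
$$Dg(x,y)=\frac{g(x)-g(y)}{x-y},\qquad Dg(x,x)=g'(x).$$
This function is continuous and nowhere zero on $K\times K$, and it satisfies the chain rule.

We say that $g$ is *$\eta$-affine on* an interval $I$ if:

- $g$ maps $I\cap K$ monotonically onto $I'\cap K$ for some interval $I'$, which we denote by $gI$;
- $Dg(a,b)/Dg(c,d)\le e^\eta$ for all $a,b,c,d\in I\cap K$.

In this case $g$ maps the gaps in $I$ bijectively to those in $gI$, it is $\eta$-affine on subintervals of $I$, and $g^{-1}$ is $\eta$-affine on $gI$. Under composition the constants $\eta$ add.

For every finite set $\Sigma\subset\mathcal D(K)$ there is $L\ge1$ such that
$$\text{each }s\in\Sigma\text{ is }L|I|\text{-affine on each interval }I\text{ with }L|I|\le1.\tag{1}$$
Indeed, since $s$ is a homeomorphism, the domain $U$ of a local extension $\tilde s$ can be shrunk so that $\tilde s(U\cap K)=\tilde s(U)\cap K$. Compactness and the mean value theorem then give (1).

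**Lemma 2.1.**

(a) *Let $g_j=s_j\cdots s_1$ with $s_i\in\Sigma$ and $g_0=1$. Let $x\in I\cap K$ and $0<\eta\le1$. If*
$$3L|I|\sum_{j<n}|g_j'(x)|\le\eta,$$
*then $g_0,\dots,g_n$ are $\eta$-affine on $I$.*

(b) *Let $f\in\mathcal D(K)$, and let $E\subset K$ be finite with $\sum_{k\ge0}\operatorname{diam}f^k(E)<\infty$. For $a,b,c,d\in E$, the ratio $Df^k(a,b)/Df^k(c,d)$ has a finite nonzero limit.*

*Proof.* (a) Suppose $g_j$ is $\eta$-affine on $I$ for $j<m$, where $m\le n$. Then $|g_jI|\le e|g_j'(x)||I|$, so $L\sum_{j<m}|g_jI|\le\eta$. By (1), $g_m$ is $\eta$-affine on $I$.

(b) By the chain rule and (1), the ratios are the partial products of an absolutely convergent infinite product with nonzero factors. ∎

**Lemma 2.2.** *Let $f\in\mathcal D(K)$.*

(a) *If $x$ has infinite $f$-orbit, there are a nonzero power $h$ of $f$ and a point $p\in K$ such that*
$$h(p)=p,\qquad h'(p)>0,\qquad h^k(x)\to p,\qquad \sum_{k\ge0}|(h^k)'(x)|<\infty.$$

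(b) *If $f$ has infinite order, it has an infinite orbit.*

*Proof.* We first show that minimal sets of $f$ are finite. An infinite minimal set is a Cantor set, so for this step we may suppose it is $K$.

The map $f$ preserves the set of points accumulated by $K$ from only one side. This set consists of $\min K$, $\max K$ and the endpoints of gaps. All orbits are infinite, so by going far enough along such an orbit we find $x$ such that each $f^k(x)$, $k\ge0$, is an endpoint of a gap $G_k$ with $L|G_k|\le1$. Here $L$ is given by (1) for $\{f\}$.

Then $fG_k=G_{k+1}$ and each gap occurs at most twice, so $\sum|G_k|<\infty$. Lemma 2.1(b) gives $\sum|(f^k)'(x)|<\infty$. By Lemma 2.1(a), for small $\rho>0$ the Lipschitz constant of $f^k$ on $B=K\cap[x-\rho,x+\rho]$ tends to zero. Since $x$ is recurrent, some $f^k$ with $k>0$ contracts $B$ into itself. This gives a periodic point, a contradiction.

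Now let $q$ be a periodic point, and let $h$ be a nonzero power of $f$ with $h(q)=q$ and $h'(q)>0$. Both $h$ and $h^{-1}$ are increasing near $q$. If $y$ is close enough to $q$ and $h(y)\ne y$, then one of $h^{\pm1}(y)$ lies strictly between $y$ and $q$. The iterates of $y$ under that map converge strictly monotonically to a fixed point with positive derivative.

If all orbits are finite, it follows that a nonzero power of $f$ is the identity near each point. Compactness then shows that $f$ has finite order. This proves (b).

For (a), the orbit closure of $x$ contains a minimal set, hence a periodic point $q$. Apply the observation above to a point $y=f^i(x)$ close to $q$, replacing $h$ by its inverse if necessary. The map $f^{-i}$ is Lipschitz and commutes with $h$. Hence $h^k(x)$ converges to a fixed point $p$ with $h'(p)>0$, and $\sum|h^{k+1}(x)-h^k(x)|<\infty$. Lemma 2.1(b), with $E=\{x,h(x)\}$, gives the summability of the derivatives. ∎

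## 3. A homomorphism at an attracting point

**Theorem 3.1.** *Let $\Gamma\le\mathcal D(K)$ be finitely generated, let $p\in K$, and put*
$$H=\{g\in\Gamma: g(p)=p,\ g'(p)>0\}.$$
*Suppose that $f\in H$ and $f^k(y)\to p$ for some $y\in K\setminus\{p\}$. Then there are a homomorphism $\tau:H\to\mathbb Z$ and a constant $C$ such that $\tau(f)\ne0$ and $|\tau(g)|\le C|g|_\Gamma$ for all $g\in H$.*

The proof occupies this section. Fix a finite symmetric generating set $\Sigma\ni f$ of $\Gamma$, and take $L$ as in (1).

Since $f$ is increasing near $p$, the sequence $f^k(y)$ is eventually strictly monotone. After an isometry of $\mathbb R$, and after replacing $y$ by an iterate, we may assume
$$p=0,\qquad y_k:=f^k(y)\downarrow0,\qquad Ly_0\le1.$$
Put $T_k=[0,y_k]$ and $I_k=[y_{k+1},y_k]$. Then $fI_k=I_{k+1}$, and each gap in $T_0$ lies in exactly one $I_k$. Since $\sum_{j\ge k}|I_j|=y_k$, (1) gives
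$$f^n\text{ is }Ly_k\text{-affine on }I_k\qquad(n,k\ge0).\tag{2}$$

### 3.1. Multipliers

**Lemma 3.2.** *If $f'(0)\neq1$, then $\{\log g'(0):g\in H\}$ is infinite cyclic. If $f'(0)=1$, then $g'(0)=1$ for all $g\in H$.*

*Proof.* Let $\theta=\limsup b/a$, where $[a,b]$ runs over the gaps in $T_0$ and $b\to0$.

Suppose $g\in H$ satisfies $g(x)<x$ for all small positive $x\in K$. For a gap $[a,b]\subset T_0$ near $0$ we then have $g(b)\le a$. Hence
$$1\le\theta\le1/g'(0).\tag{3}$$
This applies to $f$, and to every $g\in H$ with $g'(0)<1$.

If some $g\in H$ has $g'(0)<1$, then $\theta>1$. Indeed, the images under $g^k$ of a gap $[a,b]\subset T_0$ close to $0$ are gaps tending geometrically to $0$. By Lemma 2.1(b) with $E=\{0,a,b\}$, the ratio $(g^k(b)-g^k(a))/g^k(a)$ has a positive limit.

If $f'(0)=1$, then $\theta=1$ by (3). So no element of $H$ has multiplier less than $1$, and all multipliers equal $1$. Otherwise $f'(0)<1$ by (3), so $\theta>1$. Then (3) shows that the group of multipliers is discrete. ∎

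If $f'(0)\ne1$, a suitable multiple of $g\mapsto\log g'(0)$ proves Theorem 3.1, by the chain rule. **From now on assume $f'(0)=1$.** Then
$$|I_{k+1}|/|I_k|\to1,\qquad |I_k|/y_k\to0.\tag{4}$$

### 3.2. Sums of derivatives

Fix a gap $J_0\subset I_0$ and write $J_k=f^kJ_0=[a_k,b_k]$. By (2), there is $\kappa>0$ with $|J_k|\ge\kappa|I_k|$ for all $k$. Thus
$$\sum_{l\ge k}|J_l|\ge\kappa y_k.\tag{5}$$

**Lemma 3.3.** *There are $\eta\in(0,1]$ and $k_0$ with the following property. Let $k\ge k_0$, and let $u,v\in\Gamma$ be $\eta$-affine on $T_k$, both increasing or both decreasing. If $uJ_l=vJ_m$ for some $l,m\ge k$, then $uH=vH$.*

*Proof.* By Lemma 2.1(b) with $E=\{a_1,a_0,b_0\}$, the ratio $(a_l-a_{l+1})/|J_l|$ has a finite limit $\ell$. Also $|J_{l+1}|/|J_l|\to f'(0)=1$. Therefore
$$\frac{a_{l+1}-a_l}{b_l-a_l}\to-\ell,\qquad \frac{b_{l+1}-a_l}{b_l-a_l}\to1-\ell.$$
Applying an $\eta$-affine map to the points involved multiplies each ratio by a factor in $[e^{-\eta},e^\eta]$. Choose $\eta$ small and $k_0$ large so that, for $l\ge k_0$, the resulting ratios are within $1/4$ of these limits. Then the gap $uJ_{l+1}$ contains the point
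$$u(a_l)+(\tfrac12-\ell)\bigl(u(b_l)-u(a_l)\bigr),$$
and the analogous statement holds for $vJ_{m+1}$.

The hypotheses give $u(a_l)=v(a_m)$ and $u(b_l)=v(b_m)$. So the gaps $uJ_{l+1}$ and $vJ_{m+1}$ meet, and hence coincide. By induction, $uJ_{l+i}=vJ_{m+i}$ for all $i\ge0$. Letting $i\to\infty$ gives $u(0)=v(0)$. Since $u'(0)$ and $v'(0)$ have the same sign, $v^{-1}u\in H$. ∎

**Lemma 3.4.** *There is $M<\infty$ with the following property. If $g_j=s_j\cdots s_1$ with $s_i\in\Sigma$, and the cosets $g_0H,\dots,g_nH$ are distinct, then*
$$\sum_{j=0}^n|g_j'(0)|\le M.$$

*Proof.* Let $\sigma(\delta)$ be the total length of the gaps of $K$ of length at most $\delta$. Then $\sigma(\delta)\to0$ as $\delta\to0$. By (4),
$$\delta_k:=e\operatorname{diam}(K)\sup_{l\ge k}\frac{|I_l|}{y_l}\longrightarrow0.$$
Fix $k\ge k_0$ with $2\sigma(\delta_k)<\kappa\eta/(3eL)$, and put $M=\eta/(3Ly_k)$.

Suppose the bound fails. After shortening the word, we have
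$$\sum_{j<n}|g_j'(0)|\le M<\sum_{j\le n}|g_j'(0)|.$$
By Lemma 2.1(a), the maps $g_0,\dots,g_n$ are $\eta$-affine on $T_k$.

Consider the gaps $g_jJ_l$ with $0\le j\le n$ and $l\ge k$. By Lemma 3.3, a gap occurs at most twice in this list: at most once with $g_j$ increasing on $T_k$, and at most once with $g_j$ decreasing. All these gaps are short, since
$$|g_jJ_l|\le e\,\frac{|g_jT_k|}{y_k}\,|J_l|\le\delta_k.$$
Using (5), we obtain
$$2\sigma(\delta_k)\ \ge\ \sum_{j\le n}\sum_{l\ge k}|g_jJ_l|\ \ge\ \frac{\kappa y_k}{e}\sum_{j\le n}|g_j'(0)|\ >\ \frac{\kappa\eta}{3eL}.$$
This contradicts the choice of $k$. ∎

### 3.3. The shift homomorphism

Define the *weight* of a gap $G\subset I_k$ by
$$w(G)=\lim_{n\to\infty}\frac{|f^nG|}{|I_{k+n}|}.$$
The limit exists by Lemma 2.1(b). We have $w(fG)=w(G)$, and (2) gives
$$e^{-Ly_k}w(G)\le |G|/|I_k|\le e^{Ly_k}w(G).\tag{6}$$
In particular, only finitely many gaps in $I_0$ have weight above any given positive number. So the weights have a maximum $w_*$, and there is $\beta\in(0,1]$ such that every smaller weight is at most $e^{-3\beta}w_*$.

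Call a gap in $T_0$ *principal* if its weight is $w_*$. Each $I_k$ contains the same finite number $m_*\ge1$ of principal gaps. List all principal gaps from right to left as $P_0,P_1,\dots$. Then $fP_i=P_{i+m_*}$.

Principal gaps can be recognized from the nearby geometry. Precisely, there is $k_1$ such that:

**(i)** If $G\subset I_k$ is a non-principal gap and $k\ge k_1$, then some gap $G'\subset I_k$ satisfies
$$|G'|\ge e^{2\beta}|G|,\qquad \operatorname{diam}(G\cup G')\le2|G'|/w_*.$$

**(ii)** If gaps $G,G'\subset T_{k_1}$ satisfy
$$|G'|\ge e^{\beta}|G|,\qquad \operatorname{diam}(G\cup G')\le6|G'|/w_*,$$
then $G$ is not principal.

For (i), take $G'$ principal and use (6). For (ii), let $G\subset I_k$ and $G'\subset I_l$. The intervals $I_j$ with $j$ strictly between $k$ and $l$ have total length at most $6|I_l|/w_*$. By (4), this forces $|k-l|\le6/w_*+1$ when $k_1$ is large. If $G$ were principal, (4) and (6) would then give $|G'|/|G|\le1+o(1)$, uniformly as $k_1\to\infty$. For large $k_1$ this contradicts $|G'|\ge e^\beta|G|$.

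**Lemma 3.5.** *For each $k\ge k_1$ there is $C_k$ with the following property. If $g\in H$ is $\beta$-affine on $T_k$, there is an integer $\tau(g)$ with $|\tau(g)|\le C_k$ such that $gP_i=P_{i+\tau(g)}$ for all large $i$.*

*Proof.* By Lemma 3.2, $g'(0)=1$. So the difference quotients of $g$ on $T_k$ lie in $[e^{-1},e]$.

Choose $l$ with $ey_l\le y_k$. Both $g$ and $g^{-1}$ are $\beta$-affine on $T_l$ and map it into $T_k$. They send any pair of gaps in $T_l$ satisfying the inequalities of (i) to a pair satisfying those of (ii). Hence both send non-principal gaps in $T_l$ to non-principal gaps.

Choose $i_0$, independently of $g$, with $P_{i_0}\subset[0,y_l/e]$, and let $T=[0,\max P_{i_0}]$. Both $T$ and $gT$ lie in $T_l$. So $g$ induces an order-preserving bijection between the principal gaps in $T$ and those in $gT$. Consequently there is $j_0$ with $gP_{i_0+i}=P_{j_0+i}$ for all $i\ge0$.

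Finally, $|P_{j_0}|\ge e^{-1}|P_{i_0}|$, so $j_0$ lies in a finite set independent of $g$. Put $\tau(g)=j_0-i_0$. ∎

Every $g\in H$ is $\beta$-affine on $T_k$ for large $k$. Thus $\tau$ is defined on all of $H$, and its defining property shows that it is a homomorphism. Moreover $\tau(f)=m_*\ne0$.

### 3.4. The word length bound

For each coset $\xi\in\Gamma/H$, choose a representative $u_\xi$ of minimal word length. In particular $u_H=1$. If $u_\xi=s_n\cdots s_1$ is a shortest expression, the cosets $s_j\cdots s_1H$, $0\le j\le n$, are distinct. So Lemma 3.4 applies to this word.

Fix $k\ge k_1$ with $3Ly_kM\le\beta/2$. By Lemma 2.1(a), all the maps $u_\xi$ and $su_\xi$, for $s\in\Sigma$, are $\beta/2$-affine on $T_k$. Fix $l$ with $ey_l\le y_k$.

For $s\in\Sigma$ and $\xi\in\Gamma/H$, put
$$u=su_\xi,\qquad v=u_{s\xi},\qquad \gamma(s,\xi)=v^{-1}u\in H.$$
Then $u(0)=v(0)$, and $u'(0)=v'(0)$ by Lemma 3.2. Furthermore,
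$$|uT_l|\le e^{1/2}|u'(0)|y_l\le e^{-1/2}|v'(0)|y_k\le|vT_k|.$$
Hence $uT_l\subset vT_k$, and $\gamma(s,\xi)$ is $\beta$-affine on $T_l$. Lemma 3.5 gives $|\tau(\gamma(s,\xi))|\le C_l$ for all $s$ and $\xi$.

Now let $g=s_n\cdots s_1\in H$ and put $\xi_j=s_j\cdots s_1H$. Since $\xi_0=\xi_n=H$,
$$g=\gamma(s_n,\xi_{n-1})\cdots\gamma(s_1,\xi_0).$$
Therefore $|\tau(g)|\le C_l\,n$. This proves Theorem 3.1. ∎

## 4. Proof of Theorem B

Let $A\le\Gamma\le\mathcal D(K)$, where $A$ and $\Gamma$ are finitely generated and $A$ is abelian.

**Claim.** *For each $f\in A$ of infinite order, there are a homomorphism $\lambda:A\to\mathbb Z$ and a constant $C$ such that $\lambda(f)\ne0$ and $|\lambda(a)|\le C|a|_\Gamma$ for all $a\in A$.*

By Lemma 2.2, after replacing $f$ by a nonzero power, there are $p$ and $y\ne p$ with $f(p)=p$, $f'(p)>0$ and $f^j(y)\to p$.

We show that the orbit $Ap$ is finite. Otherwise, since $A$ is finitely generated and abelian, $p$ has infinite orbit under some $g\in A$. By Lemma 2.2(a), after replacing $g$ by a nonzero power, $g^k(p)$ converges to a point $q$ and $\sum|(g^k)'(p)|<\infty$. The distinct points $g^k(p)$ are all fixed by $f$. Hence $f(q)=q$ and $f'(q)=1$.

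Let $I$ be the interval with endpoints $p$ and $y$. Replacing $y$ by a high iterate, we may assume that $I$ contains all $f^j(y)$, $j\ge0$. By Lemma 2.1(a), we may also assume that every $g^k$, $k\ge0$, is $1$-affine on $I$. Then $|g^kI|\to0$, so $g^k(y)\to q$. The relation $g^kf^j=f^jg^k$ gives
$$|Df^j(p,y)|=\bigl|Df^j(g^k(p),g^k(y))\bigr|\,\frac{Dg^k(p,y)}{Dg^k(p,f^j(y))}\ge e^{-1}\bigl|Df^j(g^k(p),g^k(y))\bigr|.$$
Letting $k\to\infty$ yields $|Df^j(p,y)|\ge e^{-1}$ for every $j$. This contradicts $f^j(y)\to p$.

Let $H$ and $\tau$ be as in Theorem 3.1. Since $Ap$ is finite, $A\cap H$ has finite index $N$ in $A$. The homomorphism $\lambda(a)=\tau(a^N)$ proves the claim.

Apply the claim repeatedly, each time to an element of infinite order in the common kernel of the homomorphisms already chosen. The rank of that kernel drops at each step. We obtain a homomorphism $\Lambda:A\to\mathbb Z^d$ with finite kernel and $\|\Lambda(a)\|\le C|a|_\Gamma$. A homomorphism with finite kernel between finitely generated abelian groups is a quasi-isometric embedding. Hence $|a|_A\le C'|a|_\Gamma$.

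For $K\subset S^1$, cut the circle at a point outside $K$. Restriction gives a homomorphism $\mathcal M^r(S^1,K)\to\mathcal D(K)$. It is injective: an orientation-preserving diffeomorphism fixing $K$ pointwise is joined to the identity, relative to $K$, by linear interpolation of lifts. This completes the proof of Theorem B. ∎

## 5. Proof of Theorem A

For a finite set $F_0\subset S$, let $\mathrm{Mod}(S,F_0)$ be the usual mapping class group with marked points $F_0$. We use two known facts.

**(F1)** Finitely generated abelian subgroups of $\mathrm{Mod}(S,F_0)$ are quasi-isometrically embedded. This follows from semihyperbolicity of mapping class groups [DMS, HHP] together with [AB]. The cyclic case is [FLM].

**(F2)** Let $S'$ be obtained from $S$ by removing the interiors of at least three disjoint closed discs. Suppose $F_0$ consists of two interior points of each disc. Then extension by the identity gives an injection $\mathrm{Mod}(S')\to\mathrm{Mod}(S,F_0)$ [FM, Theorem 3.18].

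As usual, $\mathrm{Mod}(S')$ is taken relative to the boundary, and it is the same group in the topological and $C^r$ categories.

Since $K$ is tame, a $C^2$ chart identifies a neighbourhood of $K$ with $\mathbb R^2$ so that $K\subset\mathbb R\times\{0\}$. Let $\pi$ be the first coordinate.

For $g\in\mathrm{Diff}^r(S,K)$, the function $\tilde g(x)=\pi g(x,0)$ is defined and $C^2$ near $K$. As $K$ is perfect, the differential of $g$ preserves the horizontal direction at points of $K$. So $\tilde g'\ne0$ on $K$, and restriction defines a homomorphism
$$\mathcal M^r(S,K)\to\mathcal D(K)$$
whose kernel is the pure subgroup. Also, $\tilde g$ is injective on $K$ and locally injective near $K$. By compactness, it is injective on a neighbourhood of $K$ in $\mathbb R$.

**Lemma 5.1** (Handel; see [HM, Section 2]). *Every pure class has a representative equal to the identity near $K$.*

*Proof.* Let $g$ represent the class. In a smooth chart containing $K$, put $h_t=(1-t)\,\mathrm{id}+tg$ near $K$, for $t\in[0,1]$. These maps fix $K$ pointwise.

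At each point of $K$, the differential of $g$ has eigenvalue $1$ and positive determinant, so the differential of $h_t$ is invertible. By compactness, all the $h_t$ embed a common neighbourhood of $K$.

The time-dependent $C^r$ vector field $(g-\mathrm{id})\circ h_t^{-1}$ vanishes on $K$. Cut it off outside a small neighbourhood of $K$ and integrate. This gives an isotopy $\phi_t$ in $\mathrm{Diff}^r(S,K)$, starting at the identity, that agrees with $h_t$ near $K$. Take $\phi_1^{-1}g$. ∎

**Lemma 5.2.** *Every finitely generated abelian group $B$ of pure classes is undistorted in $\mathcal M^r(S,K)$.*

*Proof.* Represent generators of $B$ as in Lemma 5.1. Cover $K$ by the interiors of at least three disjoint smooth closed discs, each meeting $K$, near which all these representatives are the identity. Let $F_0$ consist of two points of $K$ in each disc.

The forgetful homomorphism $\iota:B\to\mathrm{Mod}(S,F_0)$ is injective. Indeed, every element of $B$ has a representative equal to the identity near the discs. If its image is trivial, (F2) gives an isotopy to the identity relative to the discs, hence relative to $K$.

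Let $N=|F_0|$. Let $\mathcal C$ be the space of $N$-point subsets of the chart $\mathbb R^2$ on which $\pi$ is injective. Ordering the points by $\pi$ identifies $\mathcal C$ with a convex open subset of $\mathbb R^{2N}$.

The evaluation map $h\mapsto h(F_0)$, from $\mathrm{Homeo}_+(S)$ to the space of $N$-point subsets of $S$, is a fibre bundle. It therefore has a section over the contractible set $\mathcal C$. We obtain homeomorphisms $h_F$, depending continuously on $F\in\mathcal C$, with $h_F(F_0)=F$ and $h_{F_0}=\mathrm{id}$.

For $g\in\mathrm{Diff}^r(S,K)$ and $F\in\mathcal C$ with $g(F)\in\mathcal C$, put
$$\omega(g,F)=[h_{g(F)}^{-1}\,g\,h_F]\in\mathrm{Mod}(S,F_0).$$
This is locally constant in $F$. It is defined for every $N$-point subset $F$ of $K$, and on these subsets
$$\omega(g_2g_1,F)=\omega(g_2,g_1(F))\,\omega(g_1,F).$$

For fixed $g$, the function $\omega(g,\cdot)$ takes only finitely many values on subsets of $K$. To see this, cover $K$ by a finite union $U$ of disjoint open intervals of the axis such that $\tilde g$ is defined and injective on $U$. Then $\omega(g,\cdot)$ is defined on the whole space of $N$-point subsets of $U$, and this space has finitely many components.

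Let $\Gamma\supset B$ be a finitely generated subgroup of $\mathcal M^r(S,K)$, and choose representatives of a finite symmetric generating set. Each $b\in B$ is represented by a product $g$ of $|b|_\Gamma$ of these representatives. By the cocycle identity, $\iota(b)=\omega(g,F_0)$ is a product of $|b|_\Gamma$ elements of a fixed finite set. Thus
$$|\iota(b)|_{\mathrm{Mod}(S,F_0)}\le C|b|_\Gamma.$$
Since $\iota$ is injective, (F1) gives $|b|_B\le C'|b|_\Gamma$. ∎

To finish, let $A\le\Gamma\le\mathcal M^r(S,K)$, where $A$ and $\Gamma$ are finitely generated and $A$ is abelian. Let $A_0$ be the pure subgroup of $A$. Choose a free abelian subgroup of finite index in the image of $A$ in $\mathcal D(K)$, and lift it isomorphically to $A_1\le A$. Then $A_0\times A_1$ has finite index in $A$, so it suffices to treat this subgroup.

Let $a=a_0a_1$ with $a_i\in A_i$. Theorem B, applied in the image of $\Gamma$, gives $|a_1|_{A_1}\le C|a|_\Gamma$. Consequently
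$$|a_0|_\Gamma\le|a|_\Gamma+|a_1|_\Gamma\le C'|a|_\Gamma.$$
Lemma 5.2 now gives $|a_0|_{A_0}\le C''|a|_\Gamma$. This proves Theorem A. ∎

## 6. Proof of Theorem C

Consider the maps
$$(u,v)\mapsto(u+1,v),\qquad (u,v)\mapsto(u,v+Q(u)),\qquad Q\in\mathbb Z[u].$$
We embed the $(u,v)$-plane in $S$ so that these maps extend smoothly, and so that the lines $u=n$ shrink to a single point as $|n|\to\infty$.

### 6.1. Coordinates

Embed the annulus $\mathbb A=(\mathbb R/2\mathbb Z)\times\mathbb R$, with coordinates $(x,y)$, smoothly as an open subset of $S$. On the strip $-1<x<1$ put $t=y/(1-x^2)$, and let
$$\Omega=\{|x|<1,\ |t|<1\}.$$
Let $\rho(s)=s/(1-s^2)$, a diffeomorphism $(-1,1)\to\mathbb R$, and let $\Psi(\zeta)=\sinh(\sinh\zeta)$. On $\Omega$ set
$$\xi=\rho(x),\qquad\zeta=\rho(t),\qquad u=\sinh\xi,\qquad v=e^{\xi^2}\Psi(\zeta).$$
Then $(u,v):\Omega\to\mathbb R^2$ is a diffeomorphism. In the coordinates $(\xi,\zeta)$,
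$$\partial_u=\frac1{\cosh\xi}\,\partial_\xi-\frac{2\xi}{\cosh\xi}\,\frac{\Psi(\zeta)}{\Psi'(\zeta)}\,\partial_\zeta,\qquad Q(u)\,\partial_v=\frac{Q(\sinh\xi)\,e^{-\xi^2}}{\Psi'(\zeta)}\,\partial_\zeta.\tag{7}$$

### 6.2. Smooth extension

The five functions
$$\frac1{\cosh\xi},\qquad\frac{2\xi}{\cosh\xi},\qquad Q(\sinh\xi)e^{-\xi^2},\qquad\frac{\Psi}{\Psi'}=\frac{\tanh(\sinh\zeta)}{\cosh\zeta},\qquad\frac1{\Psi'}=\frac{\operatorname{sech}(\sinh\zeta)}{\cosh\zeta}$$
are Schwartz functions. For the last two, note that the numerators are bounded together with each of their derivatives.

Let $\mathcal F$ be the space of smooth functions on $\mathbb R$ that vanish outside $(-1,1)$. It is closed under differentiation, multiplication by smooth functions, and division by $1-s^2$.

If $\varphi$ is Schwartz, then $\varphi\circ\rho$, extended by zero, belongs to $\mathcal F$, because each derivative of $\rho$ grows at most polynomially in $|\rho|$. Also $1/\rho'(s)=(1-s^2)^2/(1+s^2)$ is smooth. So, in the coordinates $(x,t)$, the fields (7) have the form
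$$\alpha_1(x)\,\partial_x+\alpha_2(x)\beta_1(t)\,\partial_t,\qquad\alpha_Q(x)\beta_2(t)\,\partial_t,$$
with all five coefficient functions in $\mathcal F$.

Choose $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$. On the whole strip $|x|<1$, still in the coordinates $(x,t)$, define
$$X=\alpha_1(x)\chi(t)\,\partial_x+\alpha_2(x)\beta_1(t)\,\partial_t,\qquad Y_Q=\alpha_Q(x)\beta_2(t)\,\partial_t.$$

In the coordinates $(x,y)$, the two coordinate fields become $\partial_x-2xt\,\partial_y$ and $(1-x^2)\,\partial_y$. Hence the components of $X$ and $Y_Q$ are finite sums of functions
$$\alpha(x)\,B\!\left(\frac y{1-x^2}\right),\qquad\alpha\in\mathcal F,\quad B\in C_c^\infty(\mathbb R).$$
The partial derivatives of such a function with respect to $x$ and $y$ are
$$\alpha'(x)B(t)+\frac{2x\,\alpha(x)}{1-x^2}\,tB'(t)\qquad\text{and}\qquad\frac{\alpha(x)}{1-x^2}\,B'(t).$$
These are again sums of the same type. So all derivatives tend to zero uniformly as $|x|\to1$. Therefore $X$ and $Y_Q$ extend by zero to smooth compactly supported vector fields on $\mathbb A$, and hence on $S$.

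Let $a$ and $b_Q$ be their time-one maps. The fields are complete on $\Omega$, where
$$a(u,v)=(u+1,v),\qquad b_Q(u,v)=(u,v+Q(u)).$$
Thus $a$ and $b_Q$ preserve $\Omega$, and $b_Q$ is the identity outside $\Omega$. It follows that the relations
$$b_Qb_R=b_{Q+R},\qquad a^{-1}b_Qa=b_{Q(u+1)}\tag{8}$$
hold on all of $S$. We have obtained a smooth action of $W=\mathbb Z[u]\rtimes\mathbb Z$ on $S$.

### 6.3. The invariant Cantor set

Choose a Cantor set $E\subset(0,1)$ of Hausdorff dimension zero. Let $K$ be the closure in $S$ of
$$K_0=\{u\in\mathbb Z,\ v\in E+\mathbb Z\}\subset\Omega.$$
The set $K_0$ is $W$-invariant, so $K$ is too.

The line $u=n$ is an open vertical segment $\{x=x_n,\ |y|<1-x_n^2\}$, and $x_n\to\pm1$ as $n\to\pm\infty$. These segments therefore shrink to the single point $z_*=(1,0)=(-1,0)$ of $\mathbb A$. So $K\setminus K_0$ consists of $z_*$ and the endpoints of the segments.

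The set $K$ is compact and perfect. Its projection to the $x$-circle is countable, and each fibre is totally disconnected. Hence $K$ is a Cantor set. Near any point other than $z_*$, it lies in one vertical line. It is the union of a countable set and countably many smooth images of $E$, so its Hausdorff dimension is zero.

If $a^nb_Q$ fixes $K_0$ pointwise, then $n=0$ and $Q$ vanishes on $\mathbb Z$. Thus $W$ acts faithfully on $K$, and it embeds in $\mathcal M^r(S,K)$ for every $r$.

### 6.4. Distortion

Put $c=b_1$. By (8), the group $\langle a,b_u\rangle$ is the integer Heisenberg group, with centre $\langle c\rangle$.

For $d\ge1$, let $\Gamma_d=\langle a,b_{u^d},c\rangle$. Write $\Delta_nQ(u)=Q(u+n)-Q(u)$. Then
$$b_{\Delta_nQ}=a^{-n}b_Qa^nb_Q^{-1},\qquad \Delta_n^d(nu^d)=d!\,n^{d+1}.$$
Start from $b_{nu^d}$, which has length at most $n$, and apply the first identity $d$ times. This gives
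$$\bigl|c^{\,d!\,n^{d+1}}\bigr|_{\Gamma_d}\le C_d\,n.$$
Given a large integer $m$, take the largest $n$ with $d!\,n^{d+1}\le m$. The remainder $m-d!\,n^{d+1}$ is at most $m/2$. Repeating with the remainder and summing a geometric series gives
$$|c^m|_{\Gamma_d}=O\bigl(m^{1/(d+1)}\bigr).$$
Since $d$ is arbitrary, Theorem C follows. ∎
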